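\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Hodge Theory and Really Twisted Quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Mathematics Subject Classification.}
Primary: 53D55; Secondary: 14D15, 14J42, 19D55.}
\keywords{Deformation quantization, twisted $\mathrm{L}_\infty$ morphisms,
cyclic formality.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\hbar}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\Har}{\operatorname{Har}}
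\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\quant}{\operatorname{tw.quant}}

\begin{document}

\begin{abstract}
We determine which formal Poisson deformations of a smooth complex
projective variety are sent to sheaves of algebras by the twisted
quantization map. For a Poisson bivector the obstruction is an explicit
polynomial in $\h$. This answers a question of Yekutieli on Calabi-Yau
surfaces, and its analogue for every projective Poisson manifold.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a smooth connected complex projective variety of dimension $n$,
and let $\pi$ be a Poisson bivector on $X$. Kontsevich \cite{Ko2} observed
that the local quantizations of $\pi$ glue, in general, only to a stack of
algebroids. Yekutieli \cite{Ye3} constructed a canonical bijection $\quant$
from twisted Poisson deformations of $\mc{O}_X$ to twisted associative
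deformations, both taken up to equivalence. A twisted deformation is
{\em really twisted} if it is not equivalent to a sheaf of algebras. He asked
whether $\quant(\h\pi)$ is really twisted when $X$ is a K3 or abelian surface
\cite[Question 11.9]{Ye3}, and reported that Kontsevich seems to expect so.
We answer this question for all $X$ and $\pi$, over the parameter ring
$\C[[\h]]$.

Let $x_1, \ldots, x_n$ be the Chern roots of $X$, normalized so that the first
Chern class of a line bundle is its $\d \log$ class. Put
\[ v := \prod_i \Big( \frac{x_i/2}{\sinh(x_i/2)} \Big)^{1/2}
= 1 + v_2 + v_4 + \cdots , \qquad v_2 = -\frac{\ch_2(X)}{24} , \]
where $v_j \in H^{j,j}(X)$. Fix a K\"ahler metric, and identify cohomology
classes with harmonic forms. Let $\Har$ be the harmonic projection, $G$ the
Green operator of the $\dbar$-Laplacian, $K := \partial \dbar^* G$, and
$\iota_\pi$ the contraction with $\pi$. Our main result is the following.

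\begin{thm} \label{thm0.1}
\begin{enumerate}
\item A twisted Poisson deformation $\Pi$ of $\mc{O}_X$ has a Hodge subspace
$F_\Pi \subset H^{\mathrm{ev}}(X, \C)[[\h]]$, and there is a unique class
$\ob(\Pi) \in \h H^{0,2}(X)[[\h]]$ such that $e^{\ob(\Pi)} v \in F_\Pi$.
The quantization $\quant(\Pi)$ is really twisted if and only if
$\ob(\Pi) \neq 0$.
\item For a Poisson bivector $\pi$ one has
\[ \ob(\h\pi) = \sum_{1 \leq k \leq n/2} \h^{2k-1}
\Har \big( \iota_\pi (K \iota_\pi)^{2k-2} v_{2k} \big) . \]
\end{enumerate}
\end{thm}

Thus at most $n/2$ explicit classes decide the question to all orders in $\h$.

\begin{cor} \label{cor0.2}
Suppose $\pi$ is symplectic. Then $\quant(\h\pi)$ is really twisted if and
only if $X$ has no finite \'etale cover that is an abelian variety. In
particular it is really twisted for a K3 surface, and it is not really
twisted for an abelian surface.
\end{cor}

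The paper is arranged as follows.

Section 1 recalls the map $\quant$. It is built with the method of \cite{Ye1}:
Kontsevich's $\mathrm{L}_\infty$ morphism is extended multilinearly over a DG
algebra, and then twisted by a Maurer-Cartan (MC) element.

Section 2 defines the Hodge subspace $F_\Pi$.

In Section 3 we apply the method of \cite{Ye1} to the formality morphism for
cyclic chains, on a space with one extra coordinate. This identifies each
successive obstruction with the failure of $v$ to lie in $F_\Pi$. The main
result there is Theorem \ref{thm3.5}.

In Section 4 we compute $\ob(\h\pi)$, which completes the proof of Theorem
\ref{thm0.1}, and we give applications. For an irreducible symplectic variety,
the deformations that quantize to sheaves of algebras form an explicit quadric
(Corollary \ref{cor4.5}).

Here is how this relates to earlier work. The linear term of the global
formality morphism was computed by Calaque and Van den Bergh \cite{CV}. The
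first order term of $\ob(\h\pi)$, and with it the K3 case of Corollary
\ref{cor0.2}, can be deduced from their formula, although we have not seen
this recorded. What is new here is the treatment of all orders, which is needed
to prove that a quantization {\em is} a sheaf of algebras.
Sheaf quantizations of symplectic varieties were classified in \cite{NT, BK},
where Rozansky-Witten classes appear as obstructions.
The principle that an object deforms when its Chern character stays Hodge is
the semiregularity principle of \cite{Bl, BF, Pr}.
Cattaneo, Felder and Willwacher \cite{CFW} proved, for star products on
$\mathrm{C}^\infty$ manifolds, that the image of the cycle $1$ in de Rham
cohomology does not depend on the deformation. Proposition \ref{prop3.3} is
a version of their result that allows curvature.

\section{Twisted Deformations and Curvature}

Let $O := \C[[t_1, \ldots, t_n]]$. We write $\mc{T}(O)$ and $\mc{D}(O)$ for the
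DG Lie algebras of poly derivations and of normalized poly differential
operators. In both, $O$ is the component of degree $-1$. We write $\Omega(O)$
for the differential forms and $\mc{C}(O)$ for the completed normalized
Hochschild chains, with $p$-forms and $p$-chains in degree $-p$. Complete
tensor products are those of \cite{Ye1}.

We use the following data from \cite{Ye2}.
\begin{itemize}
\item[(a)] There is a sheaf $A = \bigoplus_{i \geq 0} A^i$ of super-commutative
DG algebras on $X$, which is a $\Gamma$-acyclic resolution of the de Rham
complex.
\item[(b)] On each open set where the tangent bundle is trivialized, there is
an MC element $\omega \in A^1 \hot \operatorname{Der}(O)$. A change of
trivialization conjugates $\omega$ by a $\mathrm{GL}_n$-valued function, and
adds an element of $A^1 \otimes \mf{gl}_n$.
\item[(c)] Let $\mc{G}$ be one of $\mc{O}, \mc{T}, \mc{D}, \Omega, \mc{C}$.
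The sheaves $A \hot \mc{G}(O)$, with the differential
$\delta := \d_A + L_\omega$, glue to a sheaf $\Mix(\mc{G})$. Here $L$ is the
Lie derivative. For the first four choices, $\Mix(\mc{G})$ is a
$\Gamma$-acyclic resolution of $\mc{G}_X$, compatible with the natural
operations.
\end{itemize}
Denote the global sections of these five sheaves by
$R$, $\mf{t}$, $\mf{d}$, $M$ and $C$ respectively. Thus
$H^q(R) = H^q(X, \mc{O}_X)$.

By \cite{Ye3}, equivalence classes of twisted Poisson deformations are the gauge
classes of MC elements $\Pi \in \h \mf{t}[[\h]]$. Likewise twisted associative
deformations correspond to MC elements $\Gamma \in \h \mf{d}[[\h]]$.
Let $\mc{U} : \mc{T}(O) \to \mc{D}(O)$ be the $\mathrm{L}_\infty$ morphism of
\cite{Ko1}. Its values are normalized, because a graph with a ground vertex
of valence $0$ has weight $0$. The map $\quant$ is induced by the twist $\Psi$
of $\mc{U}$ by $\omega$, that is
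\begin{equation} \label{eqn1.1}
\omega + \Psi(\Pi) = \sum_{j \geq 1} \frac{1}{j!}\,
\mc{U}_j \big( (\omega + \Pi)^j \big) .
\end{equation}

As a complex, $\mc{D} = \mc{O}[1] \oplus \mc{D}^{\geq 0}$, and
$\mc{D}^{\geq 0}$ is a DG Lie subalgebra.

\begin{dfn}
The {\em curvature} of an MC element $\Gamma \in \h \mf{d}[[\h]]$ is its
component $h = \sum_k \h^k h_k \in \h R^2[[\h]]$ in the summand $\mc{O}[1]$.
\end{dfn}

\begin{lem} \label{lem1.3}
The twisted deformation defined by $\Gamma$ is equivalent to a sheaf of
algebras if and only if $\Gamma$ is gauge equivalent to an MC element of
curvature $0$.
\end{lem}

\begin{proof}
The correspondence of \cite{Ye3} passes through descent data on an affine
covering. Such a datum consists of star products on the open sets, gauge
equivalences on the double intersections, and invertible elements on the triple
intersections that measure the failure of the cocycle condition.
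Apply the same descent to $\mc{D}^{\geq 0}$. By \cite{Hi}, its MC elements
classify the data satisfying the cocycle condition strictly. These are the
sheaves of algebras deforming $\mc{O}_X$, since such a sheaf is locally given by
a star product \cite{Ye4}. Descent is natural with respect to the inclusion
$\mc{D}^{\geq 0} \subset \mc{D}$.
\end{proof}

\begin{lem} \label{lem1.4}
\begin{enumerate}
\item Suppose the curvature of $\Gamma$ is divisible by $\h^k$. Then
$\delta h_k = 0$. If $h_k$ is a coboundary, there is a gauge transformation,
congruent to $1$ modulo $\h^k$, that makes the curvature divisible by
$\h^{k+1}$.
\item Let $\beta \in \h A^2(X)[[\h]]$ be closed. Then $\beta$ is central in
$\mf{t}[[\h]]$ and in $\mf{d}[[\h]]$, and
$\Psi(\Pi + \beta) = \Psi(\Pi) + \beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\mc{O}[1]$-component of the MC equation is
$\delta h \pm \Gamma'(h) = 0$, where $\Gamma'$ is the component of $\Gamma$ in
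$\mc{D}^0$. Since $\h$ divides $\Gamma'$, we get $\delta h_k = 0$.
For $x \in R^1 \subset \mf{d}^0$, the gauge transformation $\exp(\h^k x)$
changes $\Gamma$ by $-\h^k \delta x$ modulo $\h^{k+1}$.

(2) Poly derivations and normalized operators kill constants, so $\beta$ is
central. A graph with $\beta$ at a vertex contributes only if that vertex is
isolated. Its weight is then $0$, unless there are no other vertices.
\end{proof}

\section{The Hodge Subspace of a Poisson Deformation}

The construction in this section is a familiar one; compare \cite{FM}.

Let $\d$ be the de Rham differential of $\Omega(O)$. It acts on $M$ with degree
$-1$. For $\gamma \in \mf{t}$ let $\iota_\gamma$ be the contraction, with signs
chosen so that the action of $\mf{t}$ on $M$ is
$L_\gamma = [\d, \iota_\gamma]$. The Cartan identities are
\[ [\iota_\gamma, \iota_{\gamma'}] = 0 , \qquad
[L_\gamma, \iota_{\gamma'}] = (-1)^{|\gamma|} \iota_{[\gamma, \gamma']} , \qquad
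[\delta, \iota_\gamma] = - \iota_{\delta \gamma} . \]
Let $u$ be a variable of degree $2$. Define the complexes
\[ P := M[u, u^{-1}] , \qquad N := P / M[u] , \]
with differential $\delta + u \d$. Setting $u = 1$ identifies $H^0(P)$ with
$H^{\mathrm{ev}} := H^{\mathrm{ev}}(X, \C)$. The image of $H^0(M[u])$ is
\[ F := \bigoplus_{p \geq q, \ p + q \text{ even}} H^{p,q}(X) . \]
Because the Hodge to de Rham spectral sequence degenerates, the map
$H^i(P) \to H^i(N)$ is surjective for every $i$.

Given an MC element $\Pi \in \h \mf{t}[[\h]]$, let $P_\Pi$ and $N_\Pi$ be
$P[[\h]]$ and $N[[\h]]$ with the differential
$\delta_\Pi := \delta + L_\Pi + u \d$. The Cartan identities give
\[ e^{-\iota_\Pi/u} (\delta + u \d) \, e^{\iota_\Pi/u}
= \delta_\Pi - u^{-1} \iota_{\delta \Pi + \frac{1}{2} [\Pi, \Pi]}
= \delta_\Pi . \]
So $e^{\iota_\Pi/u} : P_\Pi \to P[[\h]]$ is an isomorphism of complexes.

\begin{dfn}
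The {\em Hodge subspace} $F_\Pi \subset H^{\mathrm{ev}}[[\h]]$ is the kernel
of the composition
\[ \rho_\Pi : H^{\mathrm{ev}}[[\h]] \xrightarrow{e^{-\iota_\Pi/u}}
H^0(P_\Pi) \to H^0(N_\Pi) . \]
Equivalently, $F_\Pi$ consists of the classes of the elements
$e^{\iota_\Pi/u} \alpha$, where $\alpha \in M[u][[\h]]$ is a
$\delta_\Pi$-cocycle of degree $0$.
\end{dfn}

\begin{lem} \label{lem2.2}
\begin{enumerate}
\item The complex $N_\Pi$ is quasi-isomorphic to $H(N)[[\h]]$ with zero
differential. The submodule $F_\Pi$ is a direct summand of
$H^{\mathrm{ev}}[[\h]]$, and its reduction modulo $\h$ is $F$.
\item $F_\Pi$ depends only on the gauge class of $\Pi$.
\item For $\beta$ as in Lemma \ref{lem1.4} one has
$F_{\Pi + \beta} = e^{\pm [\beta]} F_\Pi$, with a universal sign.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Represent a basis of $H(N)$ by cocycles of $P$, and apply
$e^{-\iota_\Pi/u}$ to them. This gives a map of complexes
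$H(N)[[\h]] \to N_\Pi$ that is a quasi-isomorphism modulo $\h$. Both complexes
are complete and torsion free, so the map is a quasi-isomorphism. It follows
that $\rho_\Pi$ is a surjection onto a free module.

(2) Let $x \in \h \mf{t}^0[[\h]]$. Along the gauge flow,
$\dot{\Pi} = -\delta x - [\Pi, x]$, and cocycles are transported by
$\dot{\alpha} = L_x \alpha$. The derivative of $e^{\iota_\Pi/u} \alpha$ is
\[ e^{\iota_\Pi/u} (u^{-1} \iota_{\dot{\Pi}} + L_x) \alpha
= e^{\iota_\Pi/u} [\delta_\Pi, u^{-1} \iota_x] \alpha , \]
which is a coboundary.

(3) We have $L_\beta = 0$, and $\iota_\beta$ is multiplication by $\pm \beta$.
\end{proof}

The definition of $F_\Pi$ uses only the bracket, $\iota$ and $\d$. It is
therefore preserved by quasi-isomorphisms compatible with these operations.
By GAGA we may compute $F_\Pi$ in the Dolbeault resolution, where
$\delta = \dbar$ and $\d = \partial$.

\section{Twisting the Cyclic Formality Morphism}

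Let $b$ and $B$ be the Hochschild and Connes differentials of $\mc{C}(O)$.
The DG Lie algebra $\mc{D}(O)$ acts on $\mc{C}(O)$ by Lie derivatives, and these
super-commute with $B$. Through $\mc{U}$, the chains become an
$\mathrm{L}_\infty$ module over $\mc{T}(O)$. We need the following known
results.

\begin{thm} \label{thm3.1}
There are homomorphisms
$\mc{S}_j : \bigwedge^j \mc{T}(O) \otimes \mc{C}(O) \to \Omega(O)$
of degree $-j$, for $j \geq 0$, with these properties.
\begin{itemize}
\item[(i)] They form a morphism of $\mathrm{L}_\infty$ modules, and $\mc{S}_0$
is the Hochschild-Kostant-Rosenberg map.
\item[(ii)] They intertwine $B$ and $\d$.
\item[(iii)] They are $\mathrm{GL}_n$-equivariant, and $\mc{S}_j$ vanishes if
one of its $j$ arguments from $\mc{T}(O)$ is a linear vector field.
\item[(iv)] Like the $\mc{U}_j$, they are poly differential operators given by
sums over graphs, with weights that do not depend on $n$.
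\item[(v)] Let $\Xi$ be the matrix with entries
$\d (\partial \omega^i / \partial t_l)$. Then
\[ \sum_{j \geq 0} \frac{1}{j!}\, \mc{S}_j(\omega^j; 1)
= \det \Big( \frac{\Xi/2}{\sinh(\Xi/2)} \Big)^{1/2} . \]
\end{itemize}
\end{thm}

Properties (i) and (iv) are due to Shoikhet \cite{Sh}, and (ii) is the theorem
of Willwacher \cite{Wi}. For (iii) see \cite{Do, CRV}. Property (v) is the
evaluation of the wheel graphs in \cite{CRV}; see also \cite{CFW}.

Extend the $\mc{S}_j$ continuously and $A$-multilinearly. For an MC element
$\Pi$ define
\[ \mc{S}^\Pi(c) := \sum_{j \geq 0} \frac{1}{j!}\,
\mc{S}_j \big( (\omega + \Pi)^j; c \big) . \]
We write $\mc{S}^0$ for the case $\Pi = 0$.

\begin{lem} \label{lem3.2}
The formula above defines a map $C[[\h]] \to M[[\h]]$. Its $u$-linear extension
intertwines $\delta + b + L_{\Psi(\Pi)} + uB$ with $\delta_\Pi$.
The class of $\mc{S}^0(1)$ in $H^0(P)$ is $v$.
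\end{lem}

\begin{proof}
Each argument $\omega$ raises the form degree of the output by $1$, and no
component of $\Pi$ lowers it. So $\omega$ occurs at most $n$ times in a nonzero
term, and the sum is finite at each order in $\h$. By (iii) and (b) the local
formulas agree on overlaps. The twist of a morphism of $\mathrm{L}_\infty$
modules by an MC element is a map of the twisted complexes, and the twisted
differential on chains is given by (\ref{eqn1.1}). Together with (ii) this
proves the second assertion.

The matrices $(\partial \omega^i / \partial t_l)$ define a connection on the
tangent bundle, relative to the differential $\delta + \d$. By the MC equation
its curvature is $\pm \Xi$. So the last assertion follows from (v) and
Chern-Weil theory.
\end{proof}

\begin{prop} \label{prop3.3}
Let $k \geq 1$, and let $\Gamma$ be gauge equivalent to $\Psi(\Pi)$, with
curvature divisible by $\h^k$. Then in $H^0(N_\Pi)$ one has
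\[ \rho_\Pi(v) \equiv \pm \h^k \big[ u^{-1} \mc{S}^0(h_k) \big]
\pmod{\h^{k+1}} . \]
\end{prop}

\begin{proof}
Write $\Gamma = \exp(x) \cdot \Psi(\Pi)$ with $x \in \h \mf{d}^0[[\h]]$.
We work modulo $\h^{k+1}$, which Lemma \ref{lem2.2}(1) allows. The idea is to
join $\Pi$ to $0$ by a family whose parameter is treated as a coordinate.

\medskip \noindent
Step 1. Let $s$ be a new coordinate, and let $O' := O[s]$. For a series $y(\h)$
write $y_s := y(s\h)$. A poly derivation or poly differential operator of $O$,
with coefficients in $\C[s]$, can be regarded as one of $O'$ that does not
involve $\partial / \partial s$. This is an inclusion of DG Lie algebras, and by
(iv) it commutes with $\mc{U}$. Hence $\Pi_s$ is an MC element in dimension
$n+1$, and
\[ \Gamma_s = \exp(x_s) \cdot \Psi(\Pi_s) . \]

Let $C'$ and $M'$ be defined like $C$ and $M$, with the same $\omega$, but using
the chains and forms of $O'$ {\em relative to $\C$}. Thus
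$M' = M \otimes \Omega_{\C[s]}$. Lemma \ref{lem3.2} gives a map of complexes
$\mc{S}^{\Pi_s}$ from $C'$ to $M'$, and we also have the operator
$e^{\iota_{\Pi_s}/u}$ on $M'[u, u^{-1}]$.

None of $\omega$, $\Pi_s$, $x_s$ differentiates in $s$. So by (iv), setting
$s$ equal to a constant and $\d s = 0$ commutes with $\mc{S}^{\Pi_s}$,
$L_{x_s}$ and $\iota_{\Pi_s}$.

\medskip \noindent
Step 2. Consider the $0$-chain $1 \in C'$. It is killed by $\delta$, $b$ and $B$.
Since $\Gamma_s$ is normalized, only its curvature acts nontrivially on $1$, and
\[ L_{\Gamma_s}(1) = \epsilon \h^k B(s^k h_k) \]
for a sign $\epsilon$. Indeed both sides are multiples of the chain
$1 \otimes s^k h_k$. The $0$-chain $\h^k s^k h_k$ is killed by $b$, by $\delta$
(Lemma \ref{lem1.4}), and by $L_{\Gamma_s}$ modulo $\h^{k+1}$. Therefore
\[ z := 1 - \epsilon\, u^{-1} \h^k s^k h_k \]
is a cocycle for $\delta + b + L_{\Gamma_s} + uB$. Consequently
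$e^{-L_{x_s}} z$ is a cocycle for $\delta + b + L_{\Psi(\Pi_s)} + uB$.

\medskip \noindent
Step 3. Put
\[ Y := e^{\iota_{\Pi_s}/u}\, \mc{S}^{\Pi_s} \big( e^{-L_{x_s}} z \big) . \]
This is a cocycle for the undeformed differential of $M'[u, u^{-1}]$.
Write $Y = Y_0(s) + \d s \, Y_1(s)$, where $Y_0$ and $Y_1$ are polynomials in
$s$ with coefficients in $P[\h]/(\h^{k+1})$. The cocycle condition gives
\[ u \, \frac{\partial Y_0}{\partial s} = (\delta + u \d) Y_1 . \]
Integrating from $0$ to $1$, we see that $Y_0(1)$ and $Y_0(0)$ are cohomologous.
By Step 1 we have $Y_0(0) = \mc{S}^0(1)$, whose class is $v$.

\medskip \noindent
Step 4. Again by Step 1,
\[ e^{-\iota_\Pi/u} Y_0(1) = \mc{S}^\Pi \big( e^{-L_x} 1 \big)
- \epsilon\, \h^k u^{-1} \mc{S}^0(h_k) . \]
By Step 3 the image of the left side in $N_\Pi$ represents $\rho_\Pi(v)$.
The first term on the right does not involve $u$, so it vanishes in $N_\Pi$.
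\end{proof}

\begin{rem}
The substitution $\h \mapsto s\h$ is the usual proof of homotopy invariance.
It is close to the rescaling argument used for the twisting theorem of
\cite{Ye1}. Here it replaces the comparison of Gauss-Manin connections
made in \cite{CFW}.
\end{rem}

\begin{thm} \label{thm3.5}
The deformation $\quant(\Pi)$ is equivalent to a sheaf of algebras if and only
if $v \in F_\Pi$.
\end{thm}

\begin{proof}
Suppose it is equivalent to a sheaf of algebras. By Lemma \ref{lem1.3} we can
choose $\Gamma$ with curvature $0$. Proposition \ref{prop3.3} shows that
$\rho_\Pi(v)$ is divisible by every power of $\h$. Since $H^0(N_\Pi)$ is free of
finite rank, $\rho_\Pi(v) = 0$.

Conversely, suppose $\rho_\Pi(v) = 0$. Let $\Gamma$ be gauge equivalent to
$\Psi(\Pi)$, with curvature divisible by $\h^k$. For $k = 1$ we can take
$\Gamma = \Psi(\Pi)$. By Proposition \ref{prop3.3} and the freeness of
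$H^0(N_\Pi)$, the class of $u^{-1} \mc{S}^0(h_k)$ in $H^0(N)$ is zero.

Taking the coefficient of $u^{-1}$ in form degree $0$ is a map of complexes
$N \to R[2]$. It sends $u^{-1} \mc{S}^0(h_k)$ to $h_k$, because each argument
$\omega$ raises the form degree. So $h_k$ is a coboundary, and by Lemma
\ref{lem1.4}(1) we can pass from $k$ to $k+1$. The product of the successive
gauge transformations converges $\h$-adically. In the limit the curvature is
$0$, and Lemma \ref{lem1.3} applies.
\end{proof}

\begin{cor} \label{cor3.6}
There is a unique class $\ob(\Pi) \in \h H^{0,2}(X)[[\h]]$ such that
$e^{\ob(\Pi)} v \in F_\Pi$. The deformation $\quant(\Pi)$ is really twisted if
and only if $\ob(\Pi) \neq 0$.
\end{cor}

\begin{proof}
The subspace $H^{0,2}(X) \subset H^2(X, \C)$ maps isomorphically onto $H^2(R)$.
So if a curvature is divisible by $\h^k$, there is a closed
$\beta_k \in A^2(X)$, with class in $H^{0,2}(X)$, such that $h_k + \beta_k$ is a
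coboundary. Adding $\h^k \beta_k$ commutes with gauge transformations.
By Lemma \ref{lem1.4} and induction we obtain $\beta = \sum_k \h^k \beta_k$ such
that $\Psi(\Pi + \beta)$ is gauge equivalent to an element of curvature $0$.
Theorem \ref{thm3.5} and Lemma \ref{lem2.2}(3) give
$e^{\mp [\beta]} v \in F_\Pi$.

Suppose $e^o v$ and $e^{o'} v$ both lie in $F_\Pi$, and
$o - o' = \h^k \eta + \cdots$ with $\eta \in H^{0,2}(X)$. Divide their difference
by $\h^k$, and reduce modulo $\h$. By Lemma \ref{lem2.2}(1) we get
$\eta v \in F$. The degree $2$ component of $\eta v$ is $\eta$, so $\eta = 0$.
This proves uniqueness. The last assertion is now Theorem \ref{thm3.5}.
\end{proof}

\section{The Obstruction Class}

In this section we use the Dolbeault resolution, and set $u = 1$.
Corollary \ref{cor3.6} is part (1) of Theorem \ref{thm0.1}. Part (2) is the next
result. The $\partial\dbar$-lemma is used here as in \cite{Ht, FM}.

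\begin{thm} \label{thm4.1}
For every Poisson bivector $\pi$ on $X$,
\[ \ob(\h\pi) = \sum_{1 \leq k \leq n/2} \h^{2k-1}
\Har \big( \iota_\pi (K \iota_\pi)^{2k-2} v_{2k} \big) . \]
\end{thm}

\begin{proof}
Given a harmonic form $a_0$, put $a_j := (K \iota_\pi)^j a_0$ and $a_{-1} := 0$.
All the $a_j$ are $\partial$-closed. We claim that
$\dbar a_j = - L_\pi a_{j-1}$. This holds for $j = 0$. Assume it holds for $j$.
The form $\eta := L_\pi a_j = \partial \iota_\pi a_j$ is $\partial$-exact, and
$\dbar \eta = L_\pi^2 a_{j-1} = 0$. By the K\"ahler identities
\[ \eta = \dbar \dbar^* G \eta
= - \dbar\, \partial \dbar^* G \iota_\pi a_j = - \dbar a_{j+1} , \]
which proves the claim. Hence $\sum_j \h^j a_j$ is a cocycle for
$\dbar + \h L_\pi + \partial$.

The operator $K \iota_\pi$ has type $(-1,-1)$. So we obtain a $\C[[\h]]$-linear
map
\[ \Phi : F[[\h]] \to F_{\h\pi} , \qquad
\Phi(a_0) := \Har \Big( e^{\h \iota_\pi} \sum_j \h^j a_j \Big) . \]
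It is the identity modulo $\h$, so it is bijective by Lemma \ref{lem2.2}(1).

Call $q - p$ the level of a form of type $(p,q)$. The operator $K \iota_\pi$
preserves the level, $\iota_\pi$ raises it by $2$, and $\Har \circ K = 0$.
Thus if $a_0$ has pure level, $\Phi(a_0)$ equals $a_0$ plus terms of higher
level. The class $e^{\ob(\h\pi)} v$ equals $v$ plus terms of positive level,
while $v$ has level $0$ and $F$ has levels $\leq 0$. It follows that
$e^{\ob(\h\pi)} v = \Phi(v)$. Comparing components of type $(0,2)$ gives
\[ \ob(\h\pi) = \sum_{j \geq 0} \h^{j+1}
\Har \big( \iota_\pi (K \iota_\pi)^j v_{j+2} \big) . \]
Finally, $v_i = 0$ if $i$ is odd or $i > n$.
\end{proof}

\begin{cor}
Suppose $n \leq 3$. Then $\quant(\h\pi)$ is really twisted if and only if
$\iota_\pi \ch_2(X) \neq 0$ in $H^2(X, \mc{O}_X)$.
\end{cor}

If $c_1(X) = 0$, then by \cite{Be} a finite \'etale cover of $X$ is a product
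$T \times \prod Y_i \times \prod Z_j$. Here $T$ is an abelian variety, the $Y_i$
are irreducible symplectic, and the $Z_j$ are strict Calabi-Yau of dimension
$\geq 3$. The $Y_i$ and $Z_j$ have no vector fields, and the $Z_j$ have no
bivector fields. So $\pi$ pulls back to a sum $\pi_T + \sum \pi_i$, where each
$\pi_i$ is a bivector on $Y_i$ that is either zero or symplectic.

\begin{cor} \label{cor4.3}
Suppose $c_1(X) = 0$. Then
\[ \ob(\h\pi) = \frac{\h}{24}\, \iota_\pi c_2(X) . \]
The deformation $\quant(\h\pi)$ is really twisted if and only if
$\pi_i \neq 0$ for some $i$.
\end{cor}

\begin{proof}
Use a Ricci-flat K\"ahler metric. By Bochner's principle $\pi$ is parallel, so
$\iota_\pi$ preserves harmonic forms. Thus $K \iota_\pi v_{2k} = 0$, and only the
term $k = 1$ of Theorem \ref{thm4.1} remains.

On the cover, $\iota_\pi c_2(X)$ becomes $\sum_i \iota_{\pi_i} c_2(Y_i)$, and the
terms lie in distinct K\"unneth summands. Suppose $\pi_i$ is inverse to the
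symplectic form $\sigma$, and $\dim Y_i = 2m$. Then
$\sigma^m \wedge \iota_{\pi_i} c_2(Y_i)$ is a nonzero multiple of
$\sigma^{m-1} \wedge c_2(Y_i)$. This class is nonzero, because
$\int c_2(Y_i) (\sigma \bar{\sigma})^{m-1} \neq 0$ by \cite{HS}.
\end{proof}

Corollary \ref{cor0.2} is the case of nondegenerate $\pi$. At the opposite
extreme, zeros of $\pi$ force the obstruction to vanish.

\begin{cor}
Let $i : Z \to X$ be a morphism from a smooth projective variety, whose image
lies in the zero locus of $\pi$. Then $i^* \ob(\h\pi) = 0$. In particular, if
$i^*$ is injective on $H^{0,2}(X)$, then $\quant(\h\pi)$ is equivalent to a
sheaf of algebras.
\end{cor}

\begin{proof}
We have $i^* \circ \iota_\pi = 0$. So $i^*$ sends $F_{\h\pi}$ into the sum of
the spaces $H^{p,q}(Z)[[\h]]$ with $p \geq q$. The degree $2$ component of
$i^* ( e^{\ob(\h\pi)} v )$ is $i^* \ob(\h\pi)$, which has type $(0,2)$.
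\end{proof}

For example, this applies when $X$ has a fibration over a smooth base with
rationally connected general fiber, and the zero locus of $\pi$ maps onto the
base.

We end with arbitrary twisted deformations of an irreducible symplectic variety
$(X, \sigma)$ of dimension $n = 2m$. By \cite{Ni, HS} there is a nonzero
multiple $\lambda$ of the Beauville-Bogomolov quadratic form such that
\[ \int e^{a} v = (1 + \lambda(a))^m \int v
\quad \text{for all } a \in H^2(X, \C) , \qquad \int v \neq 0 . \]
We denote its bilinear form by $\lambda$ too.

\begin{cor} \label{cor4.5}
Let $\Pi$ be a twisted Poisson deformation, represented in the Dolbeault
resolution, whose bivector component is congruent to $\h \sigma^{-1}$ modulo
$\h^2$. Then $e^{\iota_\Pi} \sigma^m = f e^\theta$, where $f$ is an invertible
function and $\theta = \pm \h^{-1} \sigma + O(1)$ is a closed $2$-form. One has
\[ \ob(\Pi) = \frac{1 + \lambda(\theta)}{2 \lambda(\theta, \bar{\sigma})}\,
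\bar{\sigma} . \]
So $\quant(\Pi)$ is equivalent to a sheaf of algebras if and only if $\theta$
lies on the quadric $\lambda(\theta) = -1$.
\end{cor}

\begin{proof}
We use pure spinors, as in \cite{Gu}, with coefficients Laurent series in $\h$.
Let $\mathrm{Cl}^{\leq j}$ be the standard filtration of the Clifford algebra
generated by contractions with vectors and multiplications by $1$-forms.
The operator $e^{\iota_\Pi}$ lies in the spin group. So it preserves purity, and
conjugation by it preserves each $\mathrm{Cl}^{\leq j}$.

The degree $0$ component $f$ of the pure spinor $e^{\iota_\Pi} \sigma^m$ is
$\h^m$ times a unit. Hence this spinor is $f e^\theta$ for a $2$-form $\theta$.
The degree $2$ component shows that $\theta = \pm \h^{-1} \sigma + O(1)$.
The form $\delta_\Pi \sigma^m = \partial \iota_\Pi \sigma^m$ has types
$(n-1, 0)$ and $(n, 1)$, so it lies in $\mathrm{Cl}^{\leq 1} \sigma^m$.
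Therefore the exterior derivative of $f e^\theta$ is a $1$-form times
$e^\theta$. This forces $\theta$ to be closed.

The forms of types $(p,q)$ with $p \geq q$ make up
$\mathrm{Cl}^{\leq n} \sigma^m$. The operator $e^{\iota_\Pi}$ sends them into
$\mathrm{Cl}^{\leq n} e^\theta$, which is $e^\theta$ times the forms of degree
$\leq n$. Thus $e^{-\theta} F_\Pi$ has no component in the top degree $2n$.
We get $\int e^{\ob(\Pi) - \theta} v = 0$, that is
$\lambda(\theta - \ob(\Pi)) = -1$.

Now $\ob(\Pi)$ is a multiple of $\bar{\sigma}$, and $\lambda(\bar{\sigma}) = 0$.
Also $\lambda(\theta, \bar{\sigma}) \neq 0$, since
$\lambda(\sigma, \bar{\sigma}) \neq 0$. The formula follows.
\end{proof}

\begin{rem}
For a sheaf quantization of a symplectic manifold, a necessary condition of this
shape on its Fedosov class can be read from the index theorem of \cite{NT};
see also \cite{BG}.
\end{rem}

\begin{rem}
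Two questions are left open. We do not know whether the terms with $k \geq 2$ in
Theorem \ref{thm4.1} can be nonzero. And we have used Kontsevich's formality
morphism throughout, so we do not decide whether being really twisted depends
on that choice \cite[Question 11.10]{Ye3}.
\end{rem}

\end{document}
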